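\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sat}{\operatorname{sat}}
\def\dfn#1{{\sl #1}}
\def\less{\setminus}

\begin{document}
\title{On the size of saturated hypergraphs for infinite families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a family $\F$ of $r$-uniform hypergraphs, let $\sat(n,\F)$ be the least
number of edges in a maximal $\F$-free $r$-uniform hypergraph on $n$ vertices.
K\'aszonyi and Tuza proved in 1986 that $\sat(n,\F)=O(n)$ for every family of
graphs, finite or not. Pikhurko proved in 1999 that $\sat(n,\F)=O(n^{r-1})$ for
every finite family of $r$-uniform hypergraphs, leaving the infinite case open.
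We show that this bound fails for infinite families whenever $r\ge3$: for every
function $\varepsilon(n)\to0$ there is a family $\F$ such that
\[
\sat(n,\F)/n^{r-1}\to\infty,\qquad\text{and}\qquad
\sat(n,\F)\ge n^{r-1+\varepsilon(n)}\ \text{ for infinitely many } n.
\]
In the other direction, we use the Erd\H{o}s--Rado partition theorem to prove
that every family satisfies $\sat(n,\F)=O(n^{r-c})$ for some $c=c(\F)>0$.
Finally, for every rational $\alpha$ with $1<\alpha<2$ we find a finite family
of $3$-uniform hypergraphs with $\sat(n,\F)=\Theta(n^\alpha)$.
\end{abstract}

\section{Introduction}

Graphs and hypergraphs are simple and, with one exception in
Section~\ref{Upper}, finite. An \dfn{$r$-graph} is an $r$-uniform hypergraph.
We write $V(G)$, $E(G)$ and $e(G)$ for the vertex set, the edge set and the
number of edges of $G$, and $G[A]$ for the subgraph induced on $A$. Adding or
deleting an edge $e$ gives $G+e$ or $G-e$. In a $3$-graph, the \dfn{codegree}
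$d(xy)$ of a pair $xy$ is the number of edges containing it. The \dfn{link} of a
vertex set $K$ in $G$ has vertex set $V(G)\less K$ and edge set
$\{e\less K: K\subseteq e\in E(G)\}$. For a graph $D$, the \dfn{cycle rank}
$\mu(D)$ is the least number of edges whose deletion leaves a forest. We put
$[k]:=\{1,\dots,k\}$. \medskip

By a \dfn{family} of $r$-graphs we mean a nonempty, possibly infinite, set $\F$
of $r$-graphs, each with at least one edge. An $r$-graph $G$ is \dfn{$\F$-free}
if none of its subgraphs is isomorphic to a member of $\F$. In that case an
$r$-set $e\notin E(G)$ is \dfn{blocked} if $G+e$ is not $\F$-free, and $G$ is
\dfn{$\F$-saturated} if all such sets are blocked. The minimum of $e(G)$ over
all $\F$-saturated $r$-graphs on $n$ vertices is denoted by $\sat(n,\F)$. This
function was determined for complete graphs by Erd\H{o}s, Hajnal and
Moon~\cite{EHM}, and for complete $r$-graphs by Bollob\'as~\cite{Bol}, where it
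has order $n^{r-1}$. See~\cite{survey} for the later history. \medskip

Infinite families cover every property that is closed under taking subgraphs,
and they arise naturally in Ramsey theory. A non-complete graph is
\dfn{$(H_1,\dots,H_k)$-co-critical}~\cite{GSS} if it is edge-maximal subject to
having a $k$-edge-coloring with no $H_i$ in color $i$ for any $i$. These are the
non-complete saturated graphs for the family of
$(H_1,\dots,H_k)$-Ramsey-minimal graphs, which is infinite already for two
triangles~\cite{BEL}. The conjecture of Hanson and Toft~\cite{HT} on cliques,
the bounds of Song and Zhang~\cite{SZ} for a clique against all trees of a given
order, and the recent work of Song~\cite{Song} all concern the coefficient of a
linear function of $n$. That the order is at most linear in every such problem
follows from a general theorem.

\begin{thm}[K\'aszonyi and Tuza~\cite{KT}]\label{KT}
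Every family $\F$ of graphs, finite or infinite, satisfies $\sat(n,\F)=O(n)$.
\end{thm}

Tuza~\cite{Tuza88} conjectured that a single forbidden $r$-graph always has
saturation number $O(n^{r-1})$. Pikhurko confirmed this in a stronger form.

\begin{thm}[Pikhurko~\cite{Pik99}]\label{Pik}
Every finite family $\F$ of $r$-graphs satisfies $\sat(n,\F)=O(n^{r-1})$.
\end{thm}

Unlike Theorem~\ref{KT}, this result needs $\F$ to be finite, and the remaining
case was left open; see~\cite{Pik99,Pik04}.

\begin{prob}\label{problem}
Let $r\ge3$. Does $\sat(n,\F)=O(n^{r-1})$ hold for every infinite family $\F$
of $r$-graphs?
\end{prob}

A positive answer would say that every proper subgraph-closed property of
$r$-graphs has maximal members of size $O(n^{r-1})$, as cliques do. We show that
the answer is negative for every $r\ge3$. The main step is a statement about
$3$-graphs in which only a positive proportion of the triples need be blocked.

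\begin{thm}\label{key}
For every $\gamma\in(0,1)$ there are positive integers $g_0,C_1,C_2,\dots$ with
the following property. For all integers $g_1,g_2,\dots$ with
$g_0<g_1<g_2<\cdots$, there is a family $\F$ of $3$-graphs such that, for every
$j\ge1$, every $\F$-free $3$-graph $G$ on $n\ge g_j^{C_j}$ vertices with at
least $\gamma n^3$ blocked triples satisfies
\[
e(G)>\frac{\gamma}{24}\,g_j\,n^2 .
\]
\end{thm}

The idea is as follows. If $G$ has $O(n^2)$ edges, then our family lets it block
a typical triple only with the help of pairs of linear codegree. The first
forbidden configuration forces these pairs to form a graph of bounded degree.
The others force this graph, inside a typical link, to be nearly a forest. On
the other hand, blocking many triples requires many vertices to have large
degree or to lie near a branch point with three long arms, and a forest has few
such vertices. Each forbidden configuration gives $G$ a new way to block
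triples, and a further configuration is needed to exclude it. This process
never ends, as Theorem~\ref{Pik} says it cannot.

We prove Theorem~\ref{key} in Section~\ref{property}. In Section~\ref{Lower} we
deduce our main result.

\begin{thm}\label{lower}
Let $r\ge3$ and let $\varepsilon:\mathbb N\to(0,1)$ tend to $0$. There is a
family $\F$ of $r$-graphs such that
\[
\lim_{n\to\infty}\frac{\sat(n,\F)}{n^{r-1}}=\infty,
\]
and $\sat(n,\F)\ge n^{r-1+\varepsilon(n)}$ for infinitely many $n$.
\end{thm}

Once Theorem~\ref{Pik} is known to fail for infinite families, it is natural to
ask whether any nontrivial upper bound survives. We know of no earlier one. In
Section~\ref{Upper} we show that a power of $n$ can always be saved.

\begin{thm}\label{upper}
Let $r\ge2$. For every family $\F$ of $r$-graphs there is a constant $c>0$ such
that $\sat(n,\F)=O(n^{r-c})$.
\end{thm}

In particular, for any $r$-graphs $H_1,\dots,H_k$, each with an edge, there are
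$(H_1,\dots,H_k)$-co-critical $r$-graphs with $n$ vertices and $O(n^{r-c})$
edges for all large $n$. \medskip

Our last result concerns orders of growth below Pikhurko's bound.
Tuza~\cite{Tuza92} related the growth of saturation numbers to a local integer
parameter of the forbidden hypergraph. Behague~\cite{Beh} found finite families
for which $\sat(n,\F)/n^{r-1}$ has no limit, but we know of no earlier example
with a non-integer exponent. The following theorem, proved in
Section~\ref{Rational}, is a counterpart for saturation of the results of
Frankl~\cite{Frankl} and of Bukh and Conlon~\cite{BC} on Tur\'an exponents.

\begin{thm}\label{rational}
For every rational $\alpha$ with $1<\alpha<2$, there is a finite family $\F$ of
$3$-graphs such that $\sat(n,\F)=\Theta(n^\alpha)$.
\end{thm}

A gap remains between Theorems~\ref{lower} and~\ref{upper}. We expect that
$\sat(n,\F)\le n^{r-1+o(1)}$ for every family, which would make
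Theorem~\ref{lower} best possible, but we have not proved this. We also do not
know whether a single hypergraph can have a non-integer exponent.

\section{Structural properties of $\F$-free $3$-graphs}\label{property}

We begin with two lemmas on graphs. An \dfn{$m$-tripod} consists of three paths
of length $m$ that have a common end, called the \dfn{center}, and are otherwise
disjoint. A \dfn{$t$-thread} in a graph is a path with $t$ edges whose inner
vertices all have degree two in the graph. We use repeatedly that, in a graph of
maximum degree at most $K$, at most $(K+1)^s$ vertices lie within distance $s$
of a given vertex.

\begin{lem}\label{few}
Let $D$ be a graph on $n$ vertices with maximum degree at most $\Delta$. Then at
most $n/m+2\mu(D)(\Delta+1)^m$ vertices of $D$ are centers of $m$-tripods.
\end{lem}

\begin{proof}
Delete $\mu(D)$ edges to obtain a forest $T$. If a tripod uses a deleted edge,
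then its center is within distance $m$ of an end of that edge. This accounts for
at most $2\mu(D)(\Delta+1)^m$ centers.

Root each component of $T$, and call a vertex \dfn{big} if it has at least $m$
descendants, counting itself. The center of an $m$-tripod in $T$ has at least
two big children. The big vertices form a rooted forest. Its leaves have
pairwise disjoint sets of descendants in $T$, so there are at most $n/m$ of
them. In a rooted forest the vertices with two or more children are at most as
numerous as the leaves, and the lemma follows.
\end{proof}

\begin{lem}\label{find}
Let $m\ge t\ge2$. Let $D$ be a graph with no vertex of degree one, no
$t$-thread, and no cycle of length at most $4t+2m$. Then for every $ab\in E(D)$,
the graph $D-ab$ contains an $m$-tripod and a path of length at most $2t$ from
$a$ to its center.
\end{lem}

\begin{proof}
Distinct non-backtracking walks from $a$ of length at most $2t+m$ end at
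distinct vertices. Hence those that do not start with $ab$ form a tree $T$ in
$D-ab$, rooted at $a$. A vertex at depth less than $2t+m$ has one child fewer
than its degree in $D$, and so it has at least one child. Since $D$ has no
$t$-thread, a downward path in $T$ cannot contain $t-1$ consecutive vertices
with exactly one child.

Thus some vertex $u$ at depth at most $t-2$ has at least two children, and so
does some proper descendant $u'$ of $u$ at depth at most $2t-3$. Take two
downward paths of length $m$ from $u'$, through different children. Take a third
path of length $m$ that climbs from $u'$ to $u$ and then descends through a
child of $u$ that it has not yet visited. These paths form the required tripod.
\end{proof}

We now construct the family. Fix $\gamma\in(0,1)$. Let
$\Delta:=\lceil20/\gamma\rceil$, $g_0:=\Delta+2$ and $t_1:=\Delta$, and for
$i\ge1$ let
\[
m_i:=2^i\Delta(\Delta+1)^{2t_i},\qquad
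s_i:=4t_i+3m_i+1,\qquad
t_{i+1}:=2^{i+1}\Delta^2(\Delta+1)^{2t_i+m_i}.
\]
These three sequences are increasing and depend only on $\gamma$. Let
$g_0<g_1<g_2<\cdots$ be given.

Let $W$ be a connected graph and let $ab\in E(W)$. We call $W$ a
\dfn{$0$-window for $ab$} if it is a star with $\Delta+1$ edges. For $i\ge1$, we
call $W$ an \dfn{$i$-window for $ab$} if it has at most $s_i$ edges and one of
the following holds:
\begin{enumerate}[(W1)]
\item $W$ is a cycle;
\item $W-ab$ contains an $m_i$-tripod and a path of length at most $2t_i$ from
$a$ or $b$ to its center.
\end{enumerate}

A \dfn{flag} is an ordered pair $(xy,z)$, where $xy$ is an unordered pair of
vertices and $z\notin\{x,y\}$. Its \dfn{triple} is $xyz$. For $i\ge0$, an
\dfn{$i$-core} is a nonempty finite set $X$ of flags with the following
property:
\begin{quote}
for every $(ab,c)\in X$ there are an $i$-window $W$ for $ab$ and a set $Z$ of
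$g_i$ vertices such that $c\in Z$ and $E(W)\times Z\subseteq X$.
\end{quote}
Note that $Z\cap V(W)=\emptyset$ here, because the members of $E(W)\times Z$ are
flags. Let $\F$ be the family of all $3$-graphs formed by the triples of an
$i$-core, for any $i\ge0$. \medskip

Let $G$ be a $3$-graph and let $W$ be a graph with $V(W)\subseteq V(G)$. A
vertex $z$ is a \dfn{page} of $W$ if $xyz\in E(G)$ for all $xy\in E(W)$. For
$Z\subseteq V(G)$, let $G_Z$ be the graph of all pairs $xy$ such that
$xyz\in E(G)$ for every $z\in Z$.

\begin{lem}\label{basic}
Let $G$ be an $\F$-free $3$-graph. Then the following hold.
\begin{enumerate}[\rm(a)]
\item No star with $\Delta+1$ edges has $\Delta+2$ pages. For $i\ge1$, no cycle
of length at most $s_i$ has $g_i$ pages.
\item If $|Z|=\Delta+1$, then $G_Z$ has maximum degree at most $\Delta+1$.
\item The vertices of every blocked triple can be named $a,b,c$ so that, for
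some $i\ge0$ and some $i$-window $W$ for $ab$, the vertex $c$ is a page of
$W-ab$, and $W$ has at least $g_i-1$ pages.
\end{enumerate}
\end{lem}

\begin{proof}
A star or cycle $W$ as in (a) is a window for each of its edges. If it had a set
$Z$ of pages of the stated size, then $E(W)\times Z$ would be a core whose
triples all lie in $G$. This proves (a).

If $x$ had $\Delta+2$ neighbors in $G_Z$, they would be pages of the star with
center $x$ and leaf set $Z$, contrary to (a). This proves (b).

To prove (c), let $e$ be a blocked triple. Some $i$-core has all its triples in
$G+e$, and one of its flags, say $(ab,c)$, has triple $e$. Take $W$ and $Z$ for
this flag as in the definition of a core. Since $c\notin V(W)$, no other flag in
$E(W)\times Z$ has triple $e$. So the triples of all these other flags are edges
of $G$. Hence $c$ is a page of $W-ab$, and every vertex of $Z\less\{c\}$ is a
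page of $W$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{key}:}
Fix $j\ge1$ and write $g,t,m,s$ for $g_j,t_j,m_j,s_j$. Every $i$-window with
$i\le j$ has at most $s$ edges. Let
\[
A:=g^{\Delta+1}(\Delta+2)^{s+1},\qquad
\rho:=\frac{\gamma}{4A},\qquad
K:=\left\lceil\frac{\Delta+1}{\rho}\right\rceil,\qquad
B:=sg(K+1)^{2s}.
\]
Since $g\ge2$, each of $A$, $K$ and $B$ is at most a power of $g$ whose exponent
depends only on $\gamma$ and $j$. We may therefore choose $C_j$, depending only
on $\gamma$ and $j$, so that $n\ge g^{C_j}$ implies
\begin{equation}\label{large}
n>(\Delta+1)K^{\Delta+2},\qquad n\ge2tB,\qquad n\ge24B(K+1)^s/\gamma .
\end{equation}
Let $G$ be an $\F$-free $3$-graph on $n\ge g^{C_j}$ vertices with at least
$\gamma n^3$ blocked triples. Suppose, for a contradiction, that
$e(G)\le\gamma gn^2/24$.

Call a pair \dfn{heavy} if its codegree is at least $\rho n$, and let $D$ be the
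graph of heavy pairs on $V(G)$.

\begin{claim}\label{degree}
The maximum degree of $D$ is less than $K$.
\end{claim}

\begin{proof}
This is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.
Suppose that $xy_1,\dots,xy_K$ are heavy. For a vertex $z$, let $k_z$ be the
number of indices $h$ with $xy_hz\in E(G)$. By Lemma~\ref{basic}(a), at most
$(\Delta+1)K^{\Delta+1}$ vertices $z$ have $k_z\ge\Delta+1$. Hence
\[
(\Delta+1)n\le K\rho n\le\sum_z k_z\le\Delta n+(\Delta+1)K^{\Delta+2},
\]
contrary to~\eqref{large}.
\end{proof}

For each $c\in V(G)$, let $D_c$ be the spanning subgraph of $D$ whose edges are
the heavy pairs $xy$ with $xyc\in E(G)$. We simplify these $n$ graphs using the
three rules below, each of which refers to the current graphs. The last two are
the reductions that define path-degenerate graphs; see~\cite{NOW}.
\begin{enumerate}[(R1)]
\item If a connected graph $W$ with $1\le e(W)\le s$ is contained in at least
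one but fewer than $g$ of the graphs, delete the edges of $W$ from every graph
that contains $W$.
\item In one of the graphs, delete an edge that has an end of degree one.
\item In one of the graphs, delete all edges of a $t$-thread.
\end{enumerate}
In the \dfn{first stage} we apply (R1) for as long as possible, and call the
resulting graphs $D'_c$. In the \dfn{second stage} we apply all three rules for
as long as possible, and call the resulting graphs $D''_c$.

A connected subgraph of $D$ with at most $s$ edges is traced by a walk of length
at most $2s$. By Claim~\ref{degree}, there are at most $n(K+1)^{2s}$ such
subgraphs. Each is used in (R1) at most once, and then causes at most $sg$
deletions. Therefore, over both stages and all graphs,
\begin{equation}\label{R1}
\text{rule (R1) makes at most $Bn$ edge deletions.}
\end{equation}
Every connected subgraph of $D'_c$ with between $1$ and $s$ edges lies in at
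least $g$ of the graphs, and so it has at least $g$ pages. By
Lemma~\ref{basic}(a),
\begin{equation}\label{clean}
\text{each $D'_c$ has maximum degree at most $\Delta$ and no cycle of length at
most $s$.}
\end{equation}

\begin{claim}\label{forest}
$\sum_c\mu(D'_c)\le\Delta n^2/t$.
\end{claim}

\begin{proof}
Let $X:=\{(xy,c): xy\in E(D''_c)\}$, and suppose that $X\ne\emptyset$. Let
$(ab,c)\in X$. By~\eqref{clean}, and because (R2) and (R3) no longer apply, the
graph $D''_c$ satisfies the hypotheses of Lemma~\ref{find}. The tripod and the
path given by that lemma, together with $ab$, form a connected graph
$W\subseteq D''_c$ with at most $3m+2t+1\le s$ edges. Thus $W$ is a $j$-window
for $ab$. Since (R1) no longer applies, there is a set $Z$ of $g$ vertices with
$c\in Z$ such that $W\subseteq D''_z$ for all $z\in Z$. That is,
$E(W)\times Z\subseteq X$. So $X$ is a $j$-core whose triples all lie in $G$, a
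contradiction.

Hence the second stage deletes every edge. Rule (R2) does not change the cycle
rank. Rule (R3) lowers it by at most one, because once one edge of a thread is
deleted, the others can be deleted by (R2). By~\eqref{clean}, the graphs $D'_c$
have at most $\Delta n^2/2$ edges in total, so (R3) is applied at most
$\Delta n^2/(2t)$ times. Each edge deletion made by (R1) lowers the cycle rank
by at most one. By~\eqref{R1} and~\eqref{large},
\[
\sum_c\mu(D'_c)\le\frac{\Delta n^2}{2t}+Bn\le\frac{\Delta n^2}{t}.\qedhere
\]
\end{proof}

Call an ordered pair $(a,c)$ of vertices \dfn{$0$-active} if $a$ has degree
$\Delta$ in $D'_c$. For $1\le i<j$, call it \dfn{$i$-active} if, in $D'_c$, the
vertex $a$ is within distance $2t_i$ of the center of an $m_i$-tripod. A pair is
\dfn{active} if it is $i$-active for some $i$ with $0\le i<j$.

\begin{claim}\label{many}
At least $\gamma n^2/2$ pairs are active.
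\end{claim}

\begin{proof}
For each blocked triple fix names $a,b,c$, a level $i$ and a window $W$ as in
Lemma~\ref{basic}(c). We discard some of these triples in three steps.

First, discard those with $d(ab)\ge g-1$. At most
$3e(G)/(g-1)\le6e(G)/g\le\gamma n^2/4$ pairs have such a codegree, so we discard
at most $\gamma n^3/4$ triples. Every page of $W$ forms an edge with $ab$. Hence
the remaining triples have $g_i-1\le d(ab)<g_j-1$, and so $i<j$.

Second, discard those for which some edge of $W-ab$ is not heavy. To count them,
fix a pair $ab$ with $d(ab)<g-1$. Whatever the third vertex $c$ may be, $W$ has
at least $g_i-1\ge\Delta+1$ pages. So $W\subseteq G_Z$ for some set $Z$ of
$\Delta+1$ vertices, each of which forms an edge with $ab$. There are at most
$g^{\Delta+1}$ such sets $Z$. For each of them, Lemma~\ref{basic}(b) shows that
at most $(\Delta+2)^{s+1}$ edges of $G_Z$ have an end within distance $s$ of
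$a$. Thus all edges of $W$ belong to a list of at most $A$ pairs that depends
only on $ab$. The vertex $c$ is a page of $W-ab$, and a pair that is not heavy
forms an edge with fewer than $\rho n$ vertices. So this step discards at most
$(n^2/2)\cdot A\rho n=\gamma n^3/8$ triples. For those that remain,
$W-ab\subseteq D_c$.

Third, discard those for which $W$ is a cycle or $W-ab\not\subseteq D'_c$. If
$W$ is a cycle, then $a$ and $b$ are within distance $s$ in $D$. By
Claim~\ref{degree}, this accounts for at most $(K+1)^sn^2$ triples. If
$W-ab\not\subseteq D'_c$, then $a$ or $b$ is within distance $s$ in $D$ of an
end of an edge deleted from $D_c$ in the first stage, because every component of
$W-ab$ contains $a$ or $b$. By~\eqref{R1}, this accounts for at most
$Bn\cdot2(K+1)^s\cdot n$ triples. By~\eqref{large}, this step discards at most
$3B(K+1)^sn^2\le\gamma n^3/8$ triples.

At least $\gamma n^3/2$ triples remain. For each of them $i<j$,
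$W-ab\subseteq D'_c$, and $W$ is either a star with $\Delta+1$ edges or a window
satisfying (W2). Hence $(a,c)$ or $(b,c)$ is $i$-active. A pair lies in at most
$n$ triples, and the claim follows.
\end{proof}

It remains to bound the number of active pairs from above. By
Claim~\ref{forest} and $t\ge\Delta$,
\[
\sum_c e(D'_c)\le n^2+\sum_c\mu(D'_c)\le2n^2 .
\]
So at most $4n^2/\Delta$ pairs are $0$-active. Now let $1\le i<j$. Then
$t\ge t_{i+1}$. By Lemma~\ref{few}, \eqref{clean} and Claim~\ref{forest}, the
number of $i$-active pairs is at most
\[
(\Delta+1)^{2t_i}\left(\frac{n^2}{m_i}
+2(\Delta+1)^{m_i}\,\frac{\Delta n^2}{t_{i+1}}\right)
=\frac{n^2}{2^i\Delta}+\frac{n^2}{2^i\Delta}.
\]
Summing over $i$, we find that at most $6n^2/\Delta<\gamma n^2/2$ pairs are
active, contrary to Claim~\ref{many}. This proves Theorem~\ref{key}. \qed

\section{Lower bound on the size of $\F$-saturated $r$-graphs}\label{Lower}

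We pass from $3$-graphs to $r$-graphs by taking links. This is the reason for
allowing an arbitrary positive proportion of blocked triples in
Theorem~\ref{key}. \medskip

\noindent{\bf Proof of Theorem~\ref{lower}:}
Let $k:=\binom r3$ and $\gamma:=1/(28k)$, and let $g_0,C_1,C_2,\dots$ be given
by Theorem~\ref{key}. Let $g_0<g_1<g_2<\cdots$ be integers, to be specified
below, and let $\F_3$ be the resulting family of $3$-graphs. Obtain $\F$ by
adding, to every edge of each member of $\F_3$, one common set of $r-3$ new
vertices. Then an $r$-graph is $\F$-free if and only if the link of each of its
$(r-3)$-sets is $\F_3$-free.

Put $n_j:=g_j^{C_j}+r-3$. We claim that there is $c_r>0$, depending only on $r$,
such that
\begin{equation}\label{bound}
\sat(n,\F)\ge c_r\,g_j\,n^{r-1}\qquad\text{for all $j\ge1$ and $n\ge n_j$.}
\end{equation}
Let $G$ be $\F$-saturated on $n\ge n_j$ vertices, and let $N:=n-r+3$. Since
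$n\ge g_j$, we may assume that $e(G)\le\frac12\binom nr$. For an $(r-3)$-set
$S$, let $L_S$ be its link, and let $\beta(S)$ be the proportion of the
$\binom N3$ triples of $V(L_S)$ that are blocked in $L_S$ with respect to
$\F_3$.

Every $r$-set $e\notin E(G)$ is blocked in $G$. So it contains an $(r-3)$-set
$S$ such that $e\less S$ is blocked in $L_S$. Since
$\binom n{r-3}\binom N3=k\binom nr$, the average of $\beta(S)$ is at least
$1/(2k)$. Therefore $\beta(S)\ge1/(4k)$ for at least $\frac1{4k}\binom n{r-3}$
sets $S$. As $N\ge g_0>21$, we have $\binom N3\ge N^3/7$. So each of these links
has at least $\gamma N^3$ blocked triples. By Theorem~\ref{key},
\[
k\,e(G)=\sum_S e(L_S)\ge\frac1{4k}\binom n{r-3}\cdot\frac{\gamma}{24}\,g_jN^2 .
\]
This proves~\eqref{bound}. Since $g_j\to\infty$, it follows that
$\sat(n,\F)/n^{r-1}\to\infty$.

Finally, the constants $C_j$ do not depend on $g_1,g_2,\dots$, and
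$\varepsilon(n)\to0$. We may therefore choose each $g_j$ so large that
\[
n_j\le g_j^{2C_j}\qquad\text{and}\qquad
c_r\,n_j^{1/(2C_j)}\ge n_j^{\varepsilon(n_j)} .
\]
Then~\eqref{bound} gives $\sat(n_j,\F)\ge n_j^{r-1+\varepsilon(n_j)}$ for every
$j\ge1$. \qed

\section{Proof of Theorem~\ref{upper}}\label{Upper}

For an $r$-graph $H$, the \dfn{blow-up} $H(t)$ is obtained by replacing every
vertex with a class of $t$ vertices, and every edge with the complete
$r$-partite $r$-graph on the corresponding classes. We need two classical
results.

\begin{thm}[Erd\H{o}s~\cite{Erdos}]\label{box}
For fixed $r$ and $w$, an $r$-graph on $N$ vertices that contains no complete
$r$-partite $r$-graph with parts of size $w$ has $O(N^{r-1/w^{r-1}})$ edges.
\end{thm}

\begin{thm}[Erd\H{o}s and Rado~\cite{ER}]\label{partition}
For every $r$ there is a set $V$ such that, whenever the $r$-subsets of $V$ are
colored with countably many colors, some infinite subset of $V$ has all its
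$r$-subsets of the same color.
\end{thm}

Let $V$ be as in Theorem~\ref{partition}. Call an $r$-graph $H$ on $V$
\dfn{safe} if $H[W](t)$ is $\F$-free for every finite $W\subseteq V$ and every
$t\ge1$. The edgeless $r$-graph is safe, and so is the union of a chain of safe
$r$-graphs. By Zorn's lemma there is an edge-maximal safe $r$-graph $H$ on $V$.

By maximality, for every $r$-set $e\notin E(H)$ there are a positive integer
$w(e)$ and a set $W(e)\supseteq e$ of at most $w(e)$ vertices such that
\begin{equation}\label{witness}
\big(H[W(e)]+e\big)\big(w(e)\big)\ \text{ is not $\F$-free.}
\end{equation}
Give each such $e$ the color $w(e)$, and give each edge of $H$ the color $0$.
Let $S$ be an infinite set all of whose $r$-subsets have the same color $w$. A
large complete $r$-graph is not $\F$-free, so $w\ne0$. The point of this step is
that the same bound $w$ now serves for all $r$-subsets of $S$. \medskip

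Let $n$ be large and let $m:=\lfloor n^{1/(r+1)}\rfloor$. Choose $S'\subseteq S$
with $|S'|=m$, and let $W$ be the union of the sets $W(e)$ over all $r$-subsets
$e$ of $S'$. Then $S'\subseteq W$ and $|W|\le wm^r$. Let $G_0$ be the following
unbalanced blow-up of $H[W]$ on $n$ vertices. Each vertex of $W\less S'$ is
replaced by a class of $w$ vertices. Let $U$ be the union of these classes, so
that $|U|\le w^2m^r$. The other $n-|U|$ vertices are shared as equally as
possible among the $m$ classes for the vertices of $S'$. Each of these $m$
classes has between $w$ and $2n/m$ vertices.

Since $H$ is safe, $G_0$ is $\F$-free. Add edges to $G_0$ until it becomes an
$\F$-saturated $r$-graph $G$. The number of edges of $G$ that meet $U$, or have
two vertices in the same class, is at most
\[
|U|\,n^{r-1}+\frac{2n^r}{m}=O\big(n^{r-1/(r+1)}\big).
\]
Every other edge has one vertex in each of the $r$ classes given by some
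$r$-subset $e$ of $S'$. For a fixed $e$, these edges contain no complete
$r$-partite $r$-graph with parts of size $w$. Indeed, such a subgraph would have
one part in each of the $r$ classes. Together with $w$ vertices from the class
of each vertex of $W(e)\less e$, it would give a copy of $(H[W(e)]+e)(w)$ in
$G$, contrary to~\eqref{witness}.

Put $\delta:=1/w^{r-1}$. By Theorem~\ref{box}, the number of these other edges
is
\[
O\big(m^r(n/m)^{r-\delta}\big)=O\big(n^r(m/n)^\delta\big)
=O\big(n^{r-\delta/2}\big).
\]
Hence $e(G)=O(n^{r-c})$ with $c:=\delta/(r+1)$. This proves
Theorem~\ref{upper}. \qed

\section{Proof of Theorem~\ref{rational}}\label{Rational}

Write $\alpha=1+p/q$ with integers $0<p<q$, and let $k:=2q+1$. We encode $k$
graphs as the links of $k$ distinguished vertices.

Let $\Phi$ be the $3$-graph with vertices $u_1,\dots,u_{k+4},z_1,\dots,z_k$
whose edges are all triples $u_hu_{h'}u_{h''}$, and all triples $z_iu_hu_{h'}$
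with $h<h'\le i+2$. Every edge of $\Phi$ shares two vertices with another edge.
A \dfn{frame} in a $3$-graph $G$ is a copy of $\Phi$ with the vertices
$z_1,\dots,z_k$ marked. Given a frame, two vertices $v,v'$ outside it are
\dfn{$i$-adjacent} if $z_ivv'\in E(G)$.

An ordered pair $(x,y)$ of distinct vertices outside the frame is \dfn{covered}
if there are further distinct vertices outside the frame, namely $a_i$ for
$i\in[q]$ and $b_S$ for each $p$-subset $S$ of $[q]$, such that
\begin{itemize}
\item $x$ is $i$-adjacent to $a_i$ for all $i\in[q]$;
\item $b_S$ is $(q+i)$-adjacent to $a_i$ whenever $i\in S$;
\item $y$ is $k$-adjacent to every $b_S$.
\end{itemize}
Consider the following conditions on $G$. Conditions (A2)--(A5) are imposed for
every frame, and the vertices named in (A3) and (A4) are distinct and outside
the frame.
\begin{enumerate}[({A}1)]
\item All frames have the same vertex set and the same vertices $z_1,\dots,z_k$.
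\item No two edges disjoint from the frame share two vertices.
\item There are no $x,x',a_1,\dots,a_q$ such that both $x$ and $x'$ are
$i$-adjacent to $a_i$ for all $i\in[q]$.
\item There are no $b,y,a,a'$ and $i\in[q]$ such that $b$ is $k$-adjacent to $y$
and $(q+i)$-adjacent to both $a$ and $a'$.
\item No edge contains both vertices of a covered pair.
\end{enumerate}
Any violation is witnessed by a subgraph of bounded order. So there is a finite
family $\F$ such that $G$ is $\F$-free if and only if it satisfies
(A1)--(A5). \medskip

We first prove the lower bound. Let $G$ be $\F$-saturated on $n$ vertices, where
$n$ is large. We may assume that $e(G)\le n^2/100$. Call a triple \dfn{typical}
if each of its pairs has codegree zero and it contains no marked vertex of a
frame of $G$. By (A1), there are at least $\binom n3-3e(G)n-kn^2\ge n^3/10$
typical triples.

Let $e$ be typical. Then $G+e$ violates one of the conditions. Since $e$ shares
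no pair with another edge, it belongs to no frame of $G+e$, and it causes no
violation of (A1) or (A2). Since $e$ contains no marked vertex, it creates no
new $i$-adjacency. Hence $G$ has a frame, and $e$ contains a pair that is
covered in $G$. It follows that at least $n^2/10$ pairs are covered.

Fix $y$, and let $X_y$ be the set of all $x$ such that $(x,y)$ is covered. For
each $x\in X_y$ choose the vertices $a_i$ and $b_S$ as in the definition. By
(A3), different vertices $x$ give different tuples $(a_1,\dots,a_q)$. By
Shearer's inequality~\cite{CGFS}, applied to the $p$-subsets of $[q]$, there is
a set $S$ for which these tuples have at least $|X_y|^{p/q}$ different
projections $(a_i)_{i\in S}$. By (A4), the vertex $b_S$ determines this
projection. So $y$ is $k$-adjacent to at least
$|X_y|^{p/q}\ge|X_y|\,n^{p/q-1}$ vertices. Summing over $y$ gives
$e(G)\ge n^\alpha/20$. \medskip

For the upper bound, let $n$ be large and let $Q:=\lceil n^{1/q}\rceil$. The
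$3$-graph $G_0$ has $n$ vertices, as follows:
\begin{itemize}
\item the vertices of one copy of $\Phi$;
\item a vertex $a(i,v)$ for each $i\in[q]$ and $v\in[Q]$;
\item a vertex $b(S,\sigma)$ for each $p$-subset $S$ of $[q]$ and each
$\sigma\in[Q]^S$;
\item the remaining vertices, called \dfn{points}, which we identify with
distinct elements of $[Q]^q$.
\end{itemize}
There are $O(n^{p/q})$ vertices that are not points. Besides the edges of
$\Phi$, we add exactly the edges that make each point $x$ $i$-adjacent to
$a(i,x_i)$ for $i\in[q]$, make $b(S,\sigma)$ $(q+i)$-adjacent to $a(i,\sigma_i)$
for $i\in S$, and make each point $k$-adjacent to every $b(S,\sigma)$.

We check that $G_0$ is $\F$-free. Its only complete subgraph on $k+4$ vertices
is the one on $u_1,\dots,u_{k+4}$. So the vertex in the role of $z_i$ in any
frame is some $z_{i'}$ with $i'\ge i$. These vertices are distinct, so $i'=i$
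for all $i$, and (A1) holds. Condition (A2) holds because every edge meets the
frame. Only points have both a $1$-adjacent and a $2$-adjacent vertex, and
distinct points differ in some coordinate. This gives (A3). Only the vertices
$b(S,\sigma)$ have both a $k$-adjacent vertex and a $(q+i)$-adjacent vertex for
some $i\in[q]$, and this gives (A4). The last two observations also show that
the covered pairs are exactly the pairs of distinct points. No edge contains two
points, so (A5) holds.

Add edges to $G_0$ until it becomes an $\F$-saturated $3$-graph $G$. Only $O(n)$
edges of $G$ have two or more vertices in the frame. Every other edge contains a
pair of vertices outside the frame, and by (A5) these are not both points. There
are $O(n^{1+p/q})$ such pairs. By (A2), each of them lies in at most
$|V(\Phi)|+1$ edges. Hence $e(G)=O(n^\alpha)$. This proves
Theorem~\ref{rational}. \qed

\end{document}
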